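# Sharp precision limits of polyhedral tomography protocols for multiphoton polarization states

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Tomography protocols built on the Platonic solids were found numerically to be nearly optimal for triphotons. We determine their efficiency analytically for pure states of any number $l$ of photons. With unrestricted measurements, the least asymptotic fidelity loss is $2^l-1$. We prove that separable measurements, even if adapted to the state, have a mean loss of at least $2^l-2+\frac12(4/3)^l$. The fixed icosahedron protocol attains this second term, including the constant $\frac12$, and its worst-case loss is $2^l+\Theta((4/3)^l)$. No other Platonic protocol has this worst-case order, and we find the exact exponent for each of them. We also obtain the exact separable optimum for GHZ states, which is $7.733\ldots$ for triphotons, and the exact exponent of the loss for degenerate states.

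## 1. INTRODUCTION

The precision of a tomography protocol is measured by the loss $L$, the mean of the limiting distribution of $n(1-F)$. Here $n$ is the sample size and $F$ is the fidelity of an efficient estimate. For a pure state of $l$ photons the dimension is $s=2^l$, and $L\ge s-1$.

Bogdanov et al. [1] studied triphotons, for which $s-1=7$, measuring each photon along the face normals of a regular polyhedron. Numerical optimization gave worst-case losses of 10.4 for the tetrahedron and 7.9 for the octahedron. The octahedron gave 7.73 on the GHZ state. These numbers do not show how much of the excess is unavoidable, or how it grows with $l$. We answer both questions. Throughout, the states are pure and, as in [1], the limit $n\to\infty$ is taken at fixed $l$.

## 2. KNOWN ESTIMATES OF PROTOCOL EFFICIENCY

The worst-case losses of all five polyhedra were computed numerically for $l\le3$ in [2], where the excess was attributed to the absence of entangled projections.

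With entangled projections the value $s-1$ is attainable and optimal [3–5], and projective 3-designs give $L\le\frac43(s-1)$ [6]. The least fraction of the quantum Fisher information retained by various designs, including the one-photon Platonic protocols, was found in [6,7]. These results do not cover tensor powers of one-photon protocols, which are not even 2-designs in dimension $s$.

Ballester [8] showed that separable measurements are suboptimal for maximally entangled pairs. For Pauli measurements, the sample size $\tilde O(3^l/\varepsilon)$ at infidelity $\varepsilon$ [9] was recently reduced to $\tilde O(2^l/\varepsilon)$ [10]. Few-qubit metrology protocols that are optimal up to polynomial factors were constructed in [11]. The bounds of [9,10] hold at finite $n$, but they leave polynomial factors in $l$ undetermined. In the asymptotic regime we obtain both the leading constant and the next term.

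Several of our tools have earlier sources:

- The pairing of information eigenvalues in Section 3 is known [6,7].
- The link between conditional one-qubit states and a Markov chain comes from state certification [12].
- A harmonic expansion of the phase of a random state was used in [7].
- Hermite interpolation was applied to Platonic measurements in [13].

## 3. TOMOGRAPHY PROTOCOLS AND THEIR LOSS

A protocol is a measure $\nu$ on unit vectors $x$, called rows, with $\int|x\rangle\langle x|\,d\nu=I$. It is *separable* if all rows are product vectors. A state $\psi$ is *regular* if $f(x)=\langle x|\psi\rangle\ne0$ for $\nu$-almost every row. This is the case in which the information matrix of [1] is defined. Almost every state is regular.

Perturb $\psi$ by $\delta\perp\psi$, so that $1-F=\|\delta\|^2+O(\|\delta\|^4)$, and put $g(x)=\langle x|\delta\rangle$. The Fisher information per event is $4Q_\psi$, where

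$$Q_\psi(\delta)=\int\frac{(\operatorname{Re}\bar fg)^2}{|f|^2}\,d\nu,\qquad L(\psi)=\frac14\operatorname{Tr}Q_\psi^{-1}.\tag{1}$$

The trace is over $\psi^\perp$ regarded as a real space.

Choose the phase of every row so that $f(x)>0$, and let $K=\int x\otimes x\,d\nu$. Then

$$Q_\psi(\delta)=\int(\operatorname{Re}g)^2d\nu=\tfrac12\|\delta\|^2+\tfrac12\operatorname{Re}\langle K|\delta\otimes\delta\rangle.\tag{2}$$

Also $\langle K|\psi\otimes v\rangle=\langle\psi|v\rangle$ for every vector $v$. The Takagi decomposition of the symmetric tensor $K$ is therefore

$$K=\psi\otimes\psi+\sum_{j=1}^{s-1}\sigma_j\,e_j\otimes e_j,$$

with $\sigma_j\ge 0$ and $e_j$ an orthonormal basis of $\psi^\perp$. The eigenvalues of $Q_\psi$ are $(1\pm\sigma_j)/2$. Hence $\sigma_j\le1$ and

$$L=\sum_{j=1}^{s-1}\frac1{1-\sigma_j^2},\qquad \|K\|^2=1+\sum_j\sigma_j^2.\tag{3}$$

Lower bounds derived from (3) hold more generally. Rows with $f=0$ may be given arbitrary phases, which only adds a nonnegative term to (2). Splitting an outcome into rank-one parts cannot decrease the information. Finally, if each copy is measured by a separable protocol chosen from the earlier outcomes, the information per copy is that of a mixture of separable protocols, which is again separable.

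## 4. THE PRECISION LIMIT OF SEPARABLE PROTOCOLS

Let $\Pi_1$ be the projector onto the symmetric states of two qubits, and let $\Pi=\Pi_1^{\otimes l}$ act on two copies of the system. The number

$$P(\psi)=\|\Pi(\psi\otimes\psi)\|^2$$

is the acceptance probability of the product test [14]. It equals 1 only for product states.

**Theorem 1.** For every state and every separable protocol,

$$L(\psi)\ge s-2+\frac1{P(\psi)}.\tag{4}$$

In particular, $L>s-1$ for every entangled state. The mean loss over uniformly random states is at least $s-2+\frac12(4/3)^l$, even if the protocol depends on the state.

*Proof.* A product row satisfies $\Pi(x\otimes x)=x\otimes x$, so $\Pi K=K$. Thus $1=\langle K|\psi\otimes\psi\rangle\le\|K\|\sqrt P$. By (3), $L\ge s-2+\|K\|^2$, which gives (4).

The projector $\Pi$ has rank $3^l$, and its range lies in the symmetric subspace of the two copies. The mean of $P$ is therefore $2\cdot3^l/[s(s+1)]$. Jensen's inequality gives the last claim. ∎

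For the state $|GHZ\rangle=(|0\ldots0\rangle+|1\ldots1\rangle)/\sqrt2$ the optimum can be found exactly.

**Theorem 2.** For $l\ge2$, the least loss of a separable protocol at the GHZ state is

$$\min_{0<\lambda<1}\left[\frac1{4\lambda(1-\lambda)}+\frac{s-2}{1-\lambda^2}\right].\tag{5}$$

*Proof.* The loss is convex in $K$. It is invariant under complex conjugation and under the local phase shifts $\bigotimes_i\operatorname{diag}(1,e^{i\theta_i})$ with $\sum_i\theta_i=0$. Averaging $K$ over these symmetries does not increase it.

After averaging, $K$ is real. Its entry $K_{uv}$, indexed by bit strings, vanishes unless $u_i+v_i$ is independent of $i$. Since $\Pi K=K$, all entries with complementary $u,v$ have one value $\lambda$. The identity $\langle K|\psi\otimes v\rangle=\langle\psi|v\rangle$ makes the two remaining entries equal to $1-\lambda$. So the numbers $\sigma_j$ are $|1-2\lambda|$, once, and $|\lambda|$, $s-2$ times. By (3), the loss is at least (5).

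To attain (5), measure every photon in a basis whose axis has polar angle $\vartheta$ and an independent uniform azimuth. This protocol has the above symmetries. By (2), its parameter is $\lambda=Q_\psi(\delta)$ with $\delta=i(|0\ldots0\rangle-|1\ldots1\rangle)/\sqrt2$.

For a given string of outcomes, the two GHZ components have amplitudes $C$ and $Se^{i\varphi}$, with $C,S>0$ and $\varphi$ uniform. That string contributes

$$\int_0^{2\pi}\frac{2C^2S^2\sin^2\varphi}{C^2+S^2+2CS\cos\varphi}\,\frac{d\varphi}{2\pi}=\min(C^2,S^2)$$

to $\lambda$. As $\vartheta$ runs from 0 to $\pi/2$, the sum of these contributions runs continuously from 0 to 1. ∎

The minimum in (5) occurs at $(8s-14)\lambda^3+3\lambda^2=1$. For biphotons it equals $27/8$. For triphotons $\lambda\approx0.2528$ and the minimum is $7.733\ldots$. Thus the octahedron value 7.73 of [1] cannot be improved, to the quoted digits, by any separable protocol.

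## 5. NONDEGENERATE MULTIPHOTON STATE TOMOGRAPHY

From now on $\nu=\mu^{\otimes l}$. The one-photon protocol $\mu$ is either finite or uniform on the Bloch sphere, and satisfies

$$\int|x\rangle\langle x|\,d\mu=I,\qquad\int|x\rangle\langle x|^{\otimes2}d\mu=\tfrac23\Pi_1.\tag{6}$$

All five Platonic protocols satisfy (6). For the uniform protocol every state is regular.

Let $L_{\max}$ be the supremum of $L$ over regular states, and let $\bar L$ be its mean over uniformly random states. Let $\gamma_l\le\frac12$ be the infimum of the least eigenvalue of $Q_\psi$ over regular $l$-photon states, and put $\gamma_0=\frac12$.

These quantities are governed by one number, the least Chernoff coefficient of the one-photon protocol:

$$\beta=\inf_{a,b}\ \inf_{0<\alpha<1}\int p^\alpha q^{1-\alpha}d\mu,\qquad p=|\langle x|a\rangle|^2,\quad q=|\langle x|b\rangle|^2.\tag{7}$$

Here $a,b$ are pure one-photon states. Averaging over orthogonal pairs at $\alpha=\frac12$ gives $\beta\le\pi/4$. Since $p^\alpha q^{1-\alpha}\ge pq$, (6) gives $\beta\ge\frac13$.

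**Theorem 3.** As $l\to\infty$:

(a) $\gamma_l=\beta^{\,l+o(l)}$.

(b) $L_{\max}=s+\max(4/3,\,1/\beta)^{\,l+o(l)}$. If $\beta>3/4$, then $L_{\max}=s+\Theta((4/3)^l)$.

(c) If $\beta>3/4$ and $\mu$ is centrally symmetric on the Bloch sphere, then $\bar L=s+(\frac12+o(1))(4/3)^l$.

By (a), some parameter can be measured exponentially badly. The proof of (b) shows that such parameters are few.

### 5.1. Conditioning on some of the photons

Select $k$ photons and put $m=l-k$. For a row $y$ on the selected photons, let $\psi_y=\langle y|\psi\rangle$ and $\delta_y=\langle y|\delta\rangle$ be the resulting $m$-photon vectors. The state $\phi_y=\psi_y/\|\psi_y\|$ is regular for almost every $y$. Write $\delta_y=w(y)\phi_y+\delta_y^\perp$ with $\delta_y^\perp\perp\phi_y$.

Integrate (1) over the other $m$ photons. The cross term is proportional to $\operatorname{Re}\langle\phi_y|\delta_y^\perp\rangle=0$, so

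$$Q_\psi(\delta)=\int\left[(\operatorname{Re}w)^2+Q_{\phi_y}(\delta_y^\perp)\right]\ge\int(\operatorname{Re}w)^2+\gamma_m\left(\|\delta\|^2-\int|w|^2\right).\tag{8}$$

The integrals in this subsection are over $\mu^{\otimes k}$. Since $1\ge2\gamma_m$ and $2(\operatorname{Re}w)^2-|w|^2=\operatorname{Re}w^2$,

$$Q_\psi(\delta)\ge\gamma_m\left(\|\delta\|^2+\operatorname{Re}\langle K_k|\delta\otimes\delta\rangle\right),\qquad K_k=\int(y\otimes\phi_y)^{\otimes2}.\tag{9}$$

The measure $\mu^{\otimes k}$ has mass $2^k$. For any unit tensor $W$, Cauchy–Schwarz and (6) give

$$|\langle K_k|W\rangle|^2\le2^k\int\|\langle y\otimes y|W\rangle\|^2\le2^k(2/3)^k.$$

Therefore

$$\|K_k\|^2\le(4/3)^k.\tag{10}$$

Note that $K_l=K$. For $l=1$ this gives $\sigma_1^2\le\frac13$, and hence $\gamma_1>\frac15$.

### 5.2. The least informative direction

For $\epsilon>0$, define $\beta_\epsilon$ as in (7), with $p^\alpha q^{1-\alpha}$ replaced by the power mean

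$$M_{\epsilon,\alpha}(p,q)=\left(\alpha p^{-\epsilon}+(1-\alpha)q^{-\epsilon}\right)^{-1/\epsilon},$$

taken to be zero when $pq=0$. This mean is at most the geometric mean, so $\beta_\epsilon\le\beta$.

Moreover, $\beta_\epsilon\to\beta$ as $\epsilon\to0$. To see this, take near-minimizers and pass to a subsequence along which $(a,b,\alpha)$ converges. By Fatou's lemma, the lower limit of the integrals is at least $\int_{pq>0}p^\alpha q^{1-\alpha}d\mu$. This expression is continuous in $\alpha\in[0,1]$, so it is at least $\beta$.

Part (a) thus follows from

$$\frac{2^{-1/\epsilon}}{60\,l}\,\beta_\epsilon^{\,l}\ \le\ \gamma_l\ \le\ 100\,\beta^l.\tag{11}$$

*Lower bound.* Let $\|\delta\|=1$. Under the outcome distribution $|f|^2d\nu$, the function $h=g/f$ has mean zero and norm one. Let $E_i$ be the conditional expectation given all outcomes except the $i$-th. If $y$ is the row on those $l-1$ photons, then $E_ih=w(y)/\|\psi_y\|$. So (8) with $m=1$ gives

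$$\|h-E_ih\|^2\le5\,Q_\psi(\delta).\tag{12}$$

Put $T=E_1\cdots E_l$ and $D=1-\|Th\|^2$. We need Gao's inequality for products of projections [15], which has the following short proof. Apply the projections one at a time, and let $d_i$ be the component removed by $E_i$. Then $\sum_i\|d_i\|^2=D$, and

$$\frac D2\le\operatorname{Re}\langle h,h-Th\rangle=\sum_i\operatorname{Re}\langle h-E_ih,d_i\rangle\le\Big(D\sum_i\|h-E_ih\|^2\Big)^{1/2}.$$

Together with (12), this yields

$$D\le20\,l\,Q_\psi(\delta).\tag{13}$$

The operator $T$ resamples the outcomes in turn and preserves their distribution. Its transition density with respect to $\nu$ is

$$T(x,z)=\prod_{i=1}^l|\langle z_i|a_i\rangle|^2.$$

Here $a_i$ is the conditional pure state of photon $i$ given $z_1,\dots,z_{i-1},x_{i+1},\dots,x_l$, chosen arbitrarily on the null set where it is undefined.

Let $G(u,v)=(u^{-\epsilon}+v^{-\epsilon})^{-1/\epsilon}\le\min(u,v)$. For $u,v>0$,

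$$G(up,vq)=G(u,v)\,M_{\epsilon,\alpha}(p,q),\qquad\alpha=\frac{u^{-\epsilon}}{u^{-\epsilon}+v^{-\epsilon}}.$$

Integrate $G(T(x,z),T(x',z))$ over $z_l,\dots,z_1$ in this order. Each step contributes a factor of at least $\beta_\epsilon$, and $G(1,1)=2^{-1/\epsilon}$. Hence, for all $x,x'$,

$$\int\min\big(T(x,z),T(x',z)\big)\,d\nu(z)\ \ge\ \omega:=2^{-1/\epsilon}\beta_\epsilon^{\,l}.$$

Let $V(x)$ be the variance of $h$ under $T(x,\cdot)$. Its mean is $D$. Integrate the inequality

$$|Th(x)-Th(x')|^2\le2|Th(x)-h(z)|^2+2|Th(x')-h(z)|^2$$

against the minimum above. This gives $\omega|Th(x)-Th(x')|^2\le2V(x)+2V(x')$. Averaging over independent $x,x'$ yields $2\omega(1-D)\le4D$, so $D\ge\omega/3$. With (13), this proves the lower bound in (11).

*Upper bound.* Take distinct states $a,b$, with phases such that $c=\langle a|b\rangle\ge0$, and let $\beta'=\int p^\alpha q^{1-\alpha}d\mu$. Put $A=a^{\otimes l}$, $B=b^{\otimes l}$, and consider the orthonormal pair

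$$\psi\propto A+B,\qquad\delta\propto i(A-B).\tag{14}$$

Write $f_A=\langle x|A\rangle$ and $f_B=\langle x|B\rangle$. When $f_A+f_B$ is real, the imaginary parts of $f_A$ and $f_B$ are opposite. Thus $|\operatorname{Re}\,i(f_A-f_B)|\le2\min(|f_A|,|f_B|)$, and (2) gives

$$Q_\psi(\delta)\le\frac2{1-c^l}\int\min(|f_A|^2,|f_B|^2)\,d\nu\le\frac{2\beta'^{\,l}}{1-c}.$$

On rows with $f_A+f_B=0$, the pointwise estimate holds for every choice of phase. So if $\psi$ is not regular, the same bound holds for the upper limit along regular states approaching it.

A measurement cannot increase trace distance, so $\beta'\ge\int\min(p,q)\,d\mu\ge1-\sqrt{1-c^2}$. Hence $1-c\ge(1-\beta')^2/2$. Letting $\beta'\to\beta<\frac45$ gives $\gamma_l\le4\beta^l/(1-\beta)^2\le100\beta^l$. This proves (11) and part (a).

### 5.3. The maximal loss

Consider the span of the eigenvectors of $Q_\psi$ with eigenvalues below $\gamma_m/2$. By (9), $\operatorname{Re}\langle K_{l-m}|\delta\otimes\delta\rangle<-\frac12\|\delta\|^2$ for nonzero $\delta$ in this span. The eigenvalues of that real quadratic form are plus and minus the singular values of $K_{l-m}$. By (10),

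$$\#\{\text{eigenvalues of }Q_\psi\text{ below }\gamma_m/2\}\le4\,(4/3)^{l-m}.\tag{15}$$

Put $q_j=(1-\sigma_j)/2$. Assign $j$ to class $m$ if $m$ is the least index in $\{0,\dots,l\}$ with $q_j\ge\gamma_m/2$. Such an index exists because $q_j\ge\gamma_l$.

We now bound $L-(s-1)=\sum_j\sigma_j^2/(1-\sigma_j^2)$ class by class. In class 0 we have $\sigma_j\le\frac12$, so this class contributes at most $\frac43(4/3)^l$ by (10). By (15), class $m\ge1$ has at most $4(4/3)^{l-m+1}$ members. Each of them contributes at most $1/(4q_j)\le1/(2\gamma_m)$. Hence every regular state satisfies

$$L\le s-1+\frac83\sum_{m=0}^l\frac{(4/3)^{l-m}}{\gamma_m}.\tag{16}$$

In the other direction, (3) gives $L\ge s-2+1/(4q_j)$ for each $j$. With Theorem 1,

$$L_{\max}\ge s-2+\max\left(\frac12\Big(\frac43\Big)^l,\ \frac1{4\gamma_l}\right).\tag{17}$$

Part (a) turns (16) and (17) into the first claim of (b). If $\beta>3/4$, the series $\sum_m(3/4)^m/\gamma_m$ converges, which gives the second claim.

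### 5.4. The mean loss

Write $\psi=\xi/\|\xi\|$, where $\xi$ is a standard complex Gaussian vector, and now let $f=\langle x|\xi\rangle$. With fixed row phases, $K=\int(f/\bar f)\,x\otimes x\,d\nu$.

We use the orthonormal complex Hermite polynomials $H_{j,k}$ [16]. At standard complex Gaussians with correlation $\rho$, distinct polynomials are uncorrelated, and $H_{j,k}$ has correlation $\rho^j\bar\rho^k$ with itself.

By phase symmetry, $f/\bar f$ contains only the polynomials $H_{k+2,k}$. Its $k=0$ component is $f^2/2$, of squared norm $\frac12$. The squared norms $c_k$ of the other components therefore sum to $\frac12$. By (6), the $k=0$ part of $K$ is

$$Z=\tfrac12(2/3)^l\,\Pi(\xi\otimes\xi),\qquad\mathbb E\|Z\|^2=\tfrac12(4/3)^l.$$

Central symmetry and (6) give $\iint|\langle x|x'\rangle|^6d\mu\,d\mu=1$. Consequently

$$\mathbb E\|K-Z\|^2=\sum_{k\ge1}c_k\iint|\langle x|x'\rangle|^{2k+4}d\nu\,d\nu\le\tfrac12,\qquad\mathbb E\|K\|^2\le\tfrac12(4/3)^l+\tfrac12.\tag{18}$$

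Next we bound $\Sigma=\sum_j\sigma_j^4$. Regard tensors as matrices, with Schatten norm $\|\cdot\|_4$. Let $\eta$ be an independent copy of $\xi$, and put $W=\Pi(\xi\otimes\eta)$. The tensor

$$\Pi(\xi\otimes\xi-\eta\otimes\eta)=\Pi\big((\xi+\eta)\otimes(\xi-\eta)\big)$$

has the law of $2W$. Since $\mathbb E\,\eta\otimes\eta=0$, Jensen's inequality gives $\mathbb E\|\Pi(\xi\otimes\xi)\|_4^4\le16\,\mathbb E\|W\|_4^4$.

For fixed $\xi$, the symmetric matrix $W$ is Gaussian. A partial trace gives $\mathbb E_\eta WW^\dagger=\mathcal D^{\otimes l}(\xi\xi^\dagger)$, where $\mathcal D(X)=X+\frac14I\operatorname{Tr}X$. The map $\mathcal D$ multiplies $I$ by $\frac32$ and fixes the three Pauli matrices. Wick's formula, applied first to $\eta$ and then to $\xi$, yields

$$\mathbb E\|W\|_4^4=2\,\mathbb E\operatorname{Tr}\big[\mathcal D^{\otimes l}(\xi\xi^\dagger)^2\big]=2\left[(9/2)^l+(21/4)^l\right].$$

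Thus $\mathbb E\|Z\|_4^4\le4(28/27)^l$.

By Mirsky's inequality, the ordered singular values $\sigma$ of $K$ and $\zeta$ of $Z$ satisfy $\sum(\sigma-\zeta)^2\le\|K-Z\|^2$. For $\sigma\le1$ we also have $\sigma^4\le16\zeta^4+4(\sigma-\zeta)^2$, because either $\zeta\ge\sigma/2$ or $\sigma-\zeta>\sigma/2$. Therefore $\mathbb E\Sigma\le66(28/27)^l$.

Finally, by (3),

$$L=s-2+\|K\|^2+\sum_j\frac{\sigma_j^4}{1-\sigma_j^2}.$$

Class 0 contributes at most $\frac43\Sigma$ to the last sum. Every other class has at most $16\Sigma$ members, in addition to the bound from (15). So the mean of the last sum is at most a constant times

$$\Big(\frac43\Big)^l\sum_{m\ge0}\frac{\min\big((7/9)^l,(3/4)^m\big)}{\gamma_m}.$$

For $\beta>3/4$ this is $o((4/3)^l)$ by dominated convergence. Together with (18) and Theorem 1, this proves (c). ∎

## 6. THE RESULTS FOR REGULAR POLYHEDRA

As in [1], the rows point to the centres of the *faces* of the polyhedron.

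**Theorem 4.** The coefficients $\beta$ and the worst-case losses are as follows.

| Protocol | Rows per photon | $\beta$ | $L_{\max}$ |
|---|---|---|---|
| Tetrahedron | 4 | $1/2$ | between $\frac32s-2$ and $O(ls)$ |
| Cube | 6 | $2/3$ | $s+(3/2)^{l+o(l)}$ |
| Octahedron | 8 | $1/\sqrt2\approx0.707$ | $s+(\sqrt2)^{l+o(l)}$ |
| Dodecahedron | 12 | $\sqrt5/3\approx0.745$ | $s+(3/\sqrt5)^{l+o(l)}$ |
| Icosahedron | 20 | $(1+2\sqrt2)/5\approx0.766$ | $s+\Theta((4/3)^l)$ |
| Uniform | continuum | $\pi/4\approx0.785$ | $s+\Theta((4/3)^l)$ |

The last two protocols have $\bar L=s+(\frac12+o(1))(4/3)^l$, which matches Theorem 1.

*Proof.* By Theorem 3, it remains to compute $\beta$ and to prove the tetrahedron bounds. Let $\mathbf r$ be the Bloch vector of a row, $\mathbf r_1$ that of a fixed row, and $\langle\cdot\rangle$ the average over rows.

*Moments.* We first show that, for the five centrally symmetric protocols, every moment $\langle t^k\rangle$ of $t=(\mathbf a\cdot\mathbf r)^2$, $k\ge1$, is largest over unit vectors $\mathbf a$ at $\mathbf a=\mathbf r_1$. For the uniform protocol this is trivial. For the polyhedra, $t$ has the following distribution at $\mathbf a=\mathbf r_1$.

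| Protocol | Values of $t$ | Weights |
|---|---|---|
| Cube | $1,\ 0$ | $1/3,\ 2/3$ |
| Octahedron | $1,\ 1/9$ | $1/4,\ 3/4$ |
| Dodecahedron | $1,\ 1/5$ | $1/6,\ 5/6$ |
| Icosahedron | $1,\ 5/9,\ 1/9$ | $1/10,\ 3/10,\ 6/10$ |

In all cases $\langle t\rangle=\frac13$. For the cube, the claim follows from $t^k\le t$.

For the other three, let $R$ be the Hermite interpolant of $t^k$ with a simple node at 1 and double nodes at the other listed values. The remainder formula gives $t^k\le R(t)$ on $[0,1]$, and the Newton coefficients of $R$ are nonnegative. It suffices to show that $\langle R(t)\rangle$ is largest at $\mathbf r_1$.

For the octahedron, $R$ is quadratic and $\langle t^2\rangle=(3-2\sum_ia_i^4)/9$. This is largest at $\mathbf r_1=(1,1,1)/\sqrt3$.

For the last two solids we use the fact that the invariants of the full icosahedral group are generated in degrees 2, 6 and 10. On the sphere, invariants of degree at most 8 are therefore combinations of 1 and a single harmonic $Y$ of degree 6. In particular $\langle t^2\rangle$ is constant, which settles the dodecahedron.

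For the icosahedron, the average of the Legendre polynomial $P_8(\mathbf a\cdot\mathbf r)$ vanishes. This gives $\langle t^4\rangle=\frac{28}{15}\langle t^3\rangle+\text{const}$. The last two Newton polynomials are

$$(t-\tfrac19)^2(t-\tfrac59)\quad\text{and}\quad(t-\tfrac19)^2(t-\tfrac59)^2.$$

Up to additive constants, their averages are $\langle t^3\rangle$ and $\frac8{15}\langle t^3\rangle$. So only the third moment needs to be checked. Normalize $Y$ by $\langle t^3\rangle=\frac17+Y(\mathbf a)$. Then $Y(\mathbf r_1)=\frac{37}{243}-\frac17>0$.

The six fivefold axes $\mathbf e$ form two orbits under the threefold rotation about $\mathbf r_1$. Thus $(\mathbf r_1\cdot\mathbf e)^2$ takes two values $\tau_1,\tau_2$. The degree-8 invariant

$$\sum_{\mathbf e}\big((\mathbf a\cdot\mathbf e)^2-\tau_1\big)^2\big((\mathbf a\cdot\mathbf e)^2-\tau_2\big)^2$$

is nonnegative, vanishes at $\mathbf r_1$, and is not identically zero on the sphere. It is therefore a nonconstant affine function of $Y$, so $\mathbf r_1$ is a global extremum of $Y$. Since $Y$ has mean zero and $Y(\mathbf r_1)>0$, this extremum is the maximum.

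*The coefficient $\beta$ under central symmetry.* In terms of the Bloch vectors $\mathbf a,\mathbf b$, the integral in (7) equals $\langle\chi(\mathbf a\cdot\mathbf r,-\mathbf b\cdot\mathbf r)\rangle$, where $\chi(u,v)=(1+u)^\alpha(1-v)^{1-\alpha}$. Define $U_i(u)=\int_0^u\partial_i\chi(z,z)\,dz$ for $i=1,2$. Since $\partial_1\partial_2\chi\le0$,

$$\chi(u,v)-1-U_1(u)-U_2(v)=\int_v^u\big[\partial_1\chi(z,v)-\partial_1\chi(z,z)\big]dz\ge0,\tag{19}$$

with equality at $u=v$. By continuity this holds on the closed square $[-1,1]^2$.

Only the even parts of $U_1$ and $U_2$ contribute to the average. Their derivatives are

$$-\alpha\sinh\big(2(1-\alpha)\operatorname{artanh}u\big)\quad\text{and}\quad-(1-\alpha)\sinh\big(2\alpha\operatorname{artanh}u\big).$$

So both even parts are power series in $u^2$ with nonpositive coefficients. By the moment inequality, both averages are least at $\mathbf r_1$. With $u=\mathbf r_1\cdot\mathbf r$, (19) bounds the integral in (7) from below by

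$$\langle\chi(u,u)\rangle=\tfrac12\langle\chi(u,u)+\chi(-u,-u)\rangle\ge\big\langle\sqrt{1-u^2}\big\rangle.$$

Equality holds for $\mathbf a=-\mathbf b=\mathbf r_1$ and $\alpha=\frac12$. Hence $\beta=\langle\sqrt{1-u^2}\rangle$, which gives the five stated values.

*The tetrahedron.* The states $a,b$ with Bloch vectors $\mathbf r_1,-\mathbf r_1$ have outcome probabilities $(\frac12,\frac16,\frac16,\frac16)$ and $(0,\frac13,\frac13,\frac13)$. For this pair the integral in (7) is $2^{-\alpha}$, so $\beta\le\frac12$.

We next show that $\beta_1\ge\frac12$. For outcome probabilities $p_j,q_j$ of any two states,

$$M_{1,\alpha}(p_j,q_j)=\min_{0\le z_j\le1}\left[\frac{p_j(1-z_j)^2}{\alpha}+\frac{q_jz_j^2}{1-\alpha}\right].$$

Label the rows so that the minimizers satisfy $z_1\le\dots\le z_4$. For $0\le u\le1$,

$$|u^2\mathbf r_2+\mathbf r_3+\mathbf r_4|^2=1+(1-u^2)(\tfrac13-u^2)\le1+(1-u)^2,$$

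because $\frac23-\frac43u+u^2+u^3>0$. Since $4q_j=1+\mathbf b\cdot\mathbf r_j$, it follows that

$$4(u^2q_2+q_3+q_4)\ge u^2+1-\tfrac12(1-u)^2=\tfrac12(1+u)^2.$$

By homogeneity, $\sum_jq_jz_j^2\ge(z_2+z_3)^2/8$. In the same way, $\sum_jp_j(1-z_j)^2\ge(2-z_2-z_3)^2/8$. The square roots of these two bounds add up to $1/\sqrt2$, so Cauchy–Schwarz gives $\sum_jM_{1,\alpha}(p_j,q_j)\ge\frac12$. Thus $\beta_1=\beta=\frac12$. Now (11) with $\epsilon=1$ and (16) give $L_{\max}=O(ls)$.

For the lower bound, let $A=a^{\otimes l}$ and $B=b^{\otimes l}$ for the orthogonal pair above, and take

$$\psi\propto B+\tau e^{i\theta}A,\qquad\delta\propto i(e^{i\theta}A-\tau B).$$

The state $\psi$ is regular for small $\tau>0$. Rows orthogonal to $B$ have $g/f=i/\tau$ and contribute nothing to (1). The other rows have total probability $2^{-l}$ in the state $A$. As $\tau\to0$, their contribution averaged over $\theta$ tends to $2^{-l-1}$. Hence $\gamma_l\le1/(2s)$, and (17) gives $L_{\max}\ge\frac32s-2$. ∎

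For triphotons the last bound equals 10, which accounts for most of the excess in the value 10.4 of [1].

## 7. DEGENERATE MULTIPHOTON STATE TOMOGRAPHY

In the degenerate model of [1], the instrumental matrix of the product protocol is restricted to permutation-symmetric states. This space has dimension $l+1$, so the unrestricted optimum is $L=l$. Let $L_{\max}^{\rm deg}$ be the supremum of the loss of the restricted protocol over regular symmetric states.

**Theorem 5.** For every one-photon protocol of Section 5,

$$L_{\max}^{\rm deg}=\beta^{-l+o(l)}.$$

*Proof.* The information form is the restriction of $Q_\psi$ to a real subspace of dimension $2l$. Hence $L_{\max}^{\rm deg}\le l/(2\gamma_l)$.

The vectors (14) are symmetric. No product row is orthogonal to the whole symmetric subspace, so regular states are dense in that subspace. The proof of the upper bound in (11) therefore gives $L_{\max}^{\rm deg}\ge\beta^{-l}/400$. Theorem 3(a) completes the proof. ∎

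Since $\beta\le\pi/4$, the worst-case loss of these protocols is exponential in $l$, although only $2l$ parameters are unknown.

## CONCLUSION

The near-optimality observed for triphotons extends to any number of photons for the cube, octahedron, dodecahedron and icosahedron: $L/(2^l-1)\to1$ uniformly over regular pure states. It fails for the tetrahedron.

The unavoidable cost of separable measurements is an additive term of order $(4/3)^l$, with constant $\frac12$ on average. Among the Platonic protocols, only the icosahedron reaches this order in the worst case, and it does so without adaptation. The constant in the worst-case term, and the sample size at which these asymptotic losses set in, remain open.
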